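# Coupled Nonlinear Schrödinger System: Critical Four-Wave Mixing Strength and a Sharp Stability Law for Nondegenerate Vector Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how four-wave mixing controls the existence, collisions and stability of nondegenerate vector solitons in the generalized coupled nonlinear Schrödinger system. For every $N$, the nondegenerate $N$-soliton has finite energy exactly when the mixing strength $|b|$ lies below an explicit critical value $b_c$. This value always lies beyond the range in which the system is equivalent to the Manakov model. We prove that the solitons are nonlinearly stable in $L^2$, for all propagation distances, throughout their range of existence. The stability theorem holds for any number of modes and any Hermitian coupling, including indefinite and singular ones. The optimal stability constant is shown to diverge exactly at the rate $(b_c-|b|)^{-1}$. The soliton energy and the gain in a two-soliton collision obey the same law. We also find that, for $b\neq0$, no collision of two nondegenerate solitons is exactly shape preserving.

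## 1 Introduction

When two optical modes share a Kerr medium, the refractive index responds to their intensities. Through four-wave mixing (FWM), it also responds to their relative phase. An integrable model with both effects is the generalized coupled nonlinear Schrödinger (GCNLS) system of Wang, Zhang and Yang [1],

$$iq_z+q_{tt}+2(q^\dagger Bq)\,q=0,\qquad q=\begin{pmatrix}q_1\\ q_2\end{pmatrix},\qquad B=\begin{pmatrix}a&b^*\\ b&c\end{pmatrix}.\tag{1}$$

Here $z$ is the distance and $t$ is the retarded time. The real constants $a,c$ measure self and cross phase modulation, and the complex constant $b$ measures FWM. For $a,c>0$, a linear change of modes [2] turns Eq. (1) into the Manakov system [3] if $|b|^2<ac$, and into the mixed focusing–defocusing system [4] if $|b|^2>ac$.

Vector solitons whose modes carry different wave numbers are called nondegenerate [5]. Ramakrishnan, Kirane, Stalin and Lakshmanan [6] obtained the nondegenerate $N$-soliton of Eq. (1) as a ratio of Gram determinants and showed that FWM makes these solitons breathe. They reported shape changing and shape preserving collisions, and proposed the former for signal amplification. For $N=1$, they gave a sufficient condition for regularity and tested stability numerically. A related family was studied in Ref. [7], again with numerical stability tests. For two solitons of the mixed system, Ref. [4] gives necessary conditions for regularity and a separate sufficient one.

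To our knowledge, rigorous stability results for such solitons cover only the Manakov case. Ling, Pelinovsky and Su [8] treated nondegenerate solitons and breathers. Ling and Su [9] proved stability in $H^n$ for solutions with $n$ wave numbers. Huang, Ling and Su [10] proved asymptotic stability for distinct velocities and data in a weighted Sobolev space. These results apply to Eq. (1) when $B$ is positive definite, and so they stop at $|b|^2=ac$.

In this paper we cover the whole range of FWM strengths. We first show that the $N$-soliton exists precisely for $|b|<b_c$, where $b_c>\sqrt{ac}$ is given by an angle between two spaces of exponentials (Theorem 1). We then obtain the collision gain, and find that the shape preserving collisions of Ref. [6] can only be approximate when $b\ne0$ (Theorem 2).

Our main results concern stability. For any Hermitian $B$, a solution starting $\epsilon$-close in $L^2$ to a finite-energy multi-soliton stays $C\epsilon$-close to one exact multi-soliton for all $z$ (Theorem 3). For nondegenerate solitons, the best constant $C$ is bounded above and below by multiples of $(b_c-|b|)^{-1}$ (Theorem 4). The idea of removing solitons by a Darboux transformation and restoring them later comes from the scalar focusing theory [11–13]. The additional points here are the control of this transformation for indefinite $B$ and the matching bounds near $b_c$.

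Section 2 presents the solutions and the critical strength, and Section 3 treats collisions. Stability is proved in Section 4 and the sharp law in Section 5. Section 6 concludes. Three supporting proofs are given in Appendices A–C.

## 2 Nondegenerate soliton solutions

We write $\|\cdot\|$ for the norm of $L^2(\mathbb R_t)$ and $|\cdot|$ for vector and matrix norms. Subscripts $R$ and $I$ on a complex number denote its real and imaginary parts. The energy is $E=\|q\|^2$. Statements that do not involve $a,b,c$ hold for $q\in\mathbb C^m$ and any Hermitian $m\times m$ matrix $B$. Wave numbers are distinct and, as in the collision analysis of Ref. [6], have positive real parts.

### 2.1 Multi-soliton solution on an arbitrary background

For a solution $u$ of Eq. (1), put $\rho=u^\dagger Bu$. The Lax pair for $\phi\in\mathbb C$, $\psi\in\mathbb C^m$ is

$$\phi_t=-\lambda\phi-u^\dagger B\psi,\qquad \psi_t=u\phi,\tag{2a}$$

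$$\phi_z=-i(\phi_{tt}+2\rho\phi),\qquad \psi_z=i(u_t\phi-u\phi_t).\tag{2b}$$

Take solutions $(\phi_j,\psi_j)$, called columns, at points $\lambda_1,\dots,\lambda_n$ on one side of the imaginary axis. Collect them in a row $\phi$ and an $m\times n$ matrix $\Psi$, and put $K=\operatorname{diag}(\lambda_j)$. Define the Hermitian matrix $M$ and the new field $q$ by

$$K^\dagger M+MK=\phi^\dagger\phi+\Psi^\dagger B\Psi,\qquad q=u+\Psi M^{-1}\phi^\dagger.\tag{3}$$

Multiplying a column by a nonzero scalar does not change $q$. This is the classical binary Darboux transformation [14]. Appendix A verifies the following properties for arbitrary $B$.

**Lemma 1.** *Let the columns solve (2a) with $u\in L^2_{\rm loc}$. Then $M_t=-\phi^\dagger\phi$, and the following hold wherever $M$ is invertible.*

*(i) $qq^\dagger-uu^\dagger=(\Psi M^{-1}\Psi^\dagger)_t$ and $q^\dagger Bq-\rho=(\log|\det M|)_{tt}$.*

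*(ii) The columns of $(\phi M^{-1},\Psi M^{-1})$ solve (2a) for $q$ at the points $-\lambda_j^*$. Their matrix in (3) is $-M^{-1}$, and they transform $q$ back into $u$.*

*(iii) Let $(\varphi,\psi)$ solve (2a) for $u$ at $\lambda\ne-\lambda_j^*$, and put $w=(\lambda+K^\dagger)^{-1}(\phi^\dagger\varphi+\Psi^\dagger B\psi)$. Then $(\varphi-\phi M^{-1}w,\ \psi-\Psi M^{-1}w)$ solves (2a) for $q$ at $\lambda$.*

*(iv) If $u$ is a smooth solution of Eq. (1) and (2b) also holds, then $q$ solves Eq. (1).*

Now take $u=0$ and the columns $(e^{-\eta_j},\alpha_j)$, where $\eta_j=\lambda_jt+i\lambda_j^2z$, $\lambda_{jR}>0$ and $\alpha_j\neq0$. Let $A=(\alpha_1,\dots,\alpha_n)$, $D=\operatorname{diag}(e^{-\eta_j})$ and $\mathbf 1=(1,\dots,1)^T$. We obtain the multi-soliton

$$S=S_{K,A}=AM^{-1}D^\dagger\mathbf 1,\qquad M=P+D^\dagger GD,\tag{4}$$

$$P_{ij}=\frac{\alpha_i^\dagger B\alpha_j}{\lambda_i^*+\lambda_j},\qquad G_{ij}=\frac1{\lambda_i^*+\lambda_j}.$$

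The matrix $G$ is positive definite, since it is the Gram matrix of the functions $e^{-\lambda_js}$ on $s>0$. Put $d=G^{-1}\mathbf 1$ and $\chi(\lambda)=\prod_j(\lambda-\lambda_j)/(\lambda+\lambda_j^*)$. Comparing zeros, poles and values at infinity gives

$$1-d^\dagger(\lambda+K^\dagger)^{-1}\mathbf 1=\chi(\lambda),\qquad 1+\sum_j\frac{d_j}{\lambda-\lambda_j}=\frac1{\chi(\lambda)}.\tag{5}$$

In particular $d_j\ne0$. Since $KG^{-1}+G^{-1}K^\dagger=dd^\dagger$, Eq. (4) can be rewritten as

$$S=A\Delta\,(I+\mathcal A\,\Delta^\dagger P\Delta)^{-1}(e^{\eta_1},\dots,e^{\eta_n})^T,\qquad \mathcal A_{ij}=\frac{e^{\eta_i+\eta_j^*}}{\lambda_i+\lambda_j^*},\tag{6}$$

with $\Delta=\operatorname{diag}(d_j)$. This is the Gram determinant solution of Ref. [6], with amplitudes $d_j\alpha_j$.

The *nondegenerate $N$-soliton* has $n=2N$. Its wave numbers $k_1,\dots,k_N$ carry the vectors $(\alpha_j^{(1)},0)^T$, and its wave numbers $l_1,\dots,l_N$ carry the vectors $(0,\alpha_j^{(2)})^T$. Degenerate and partially nondegenerate solitons correspond to other choices of the $\alpha_j$.

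**Proposition 1.** *The solution (4) has finite energy at some $z$ if and only if $P>0$. In that case it is smooth everywhere, and for all $z$*

$$\int SS^\dagger dt=AP^{-1}A^\dagger,\qquad \int S^\dagger BS\,dt=2\sum_j\lambda_{jR}.\tag{7}$$

*Proof.* We have $M>0$ near $t=-\infty$ and $M\to P$ as $t\to+\infty$. If $P$ has a negative eigenvalue, the real analytic function $\det M$ therefore has a zero. By Lemma 1(i), $S^\dagger BS$ has a double pole there, so the energy is infinite.

If $P\ge0$, then $M>0$ and $\int_{-\infty}^tSS^\dagger=AM^{-1}A^\dagger$. For $P>0$ this gives (7), because $A^\dagger BA=K^\dagger P+PK$.

Suppose finally that $P\ge0$ is singular. Finite energy would give $A^\dagger A\le EM$ for all $t$, hence $\ker P\subset\ker A$. The identity $PK=A^\dagger BA-K^\dagger P$ would then make $\ker P$ invariant under $K$. So $\ker P$ would contain a coordinate vector, which forces some $\alpha_j=0$. This is excluded. ∎

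For $P>0$ we shall often use the bound

$$M\ge C^{-1}(I+D^\dagger D).\tag{8}$$

### 2.2 Role of FWM effect: the critical strength

Let $\mathcal E_k$ and $\mathcal E_l$ be the subspaces of $L^2(0,\infty)$ spanned by the $e^{-k_js}$ and by the $e^{-l_js}$. The singular value decomposition provides orthonormal bases $h^{(1)}_\nu$ and $h^{(2)}_\nu$ of these spaces with

$$\langle h^{(1)}_\nu,h^{(2)}_{\nu'}\rangle=\delta_{\nu\nu'}\cos\theta_\nu,\qquad \theta_1\le\dots\le\theta_N\le\pi/2 .$$

In terms of the blocks of $G$, we have $\cos\theta_1=|G_{kk}^{-1/2}G_{kl}G_{ll}^{-1/2}|$. The two spaces meet only in zero and are not orthogonal, so $0<\theta_1<\pi/2$.

**Theorem 1.** *The nondegenerate $N$-soliton has finite energy if and only if*

$$a>0,\qquad c>0,\qquad |b|<b_c:=\frac{\sqrt{ac}}{\cos\theta_1}.$$

*Its energy is then*

$$E=\sum_{\nu=1}^N\frac{c\,|h^{(1)}_\nu(0)|^2+a\,|h^{(2)}_\nu(0)|^2}{ac-|b|^2\cos^2\theta_\nu}.$$

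*Proof.* For $x\in\mathbb C^n$ put $h(s)=\sum_jx_j\alpha_je^{-\lambda_js}$. This identifies $\mathbb C^n$ with $\mathcal E_k\oplus\mathcal E_l$. We have $x^\dagger Px=\int_0^\infty h^\dagger Bh\,ds$ and $Ax=h(0)$. In the bases above, the form $P$ is the direct sum of the blocks

$$\begin{pmatrix}a&b^*\cos\theta_\nu\\ b\cos\theta_\nu&c\end{pmatrix}.$$

Both claims now follow from Proposition 1. ∎

For $N=1$ we get $b_c^2=ac\,|k_1+l_1^*|^2/(4k_{1R}l_{1R})$. The sufficient condition of Ref. [6] is thus also necessary for finite energy.

To approach the threshold, fix $a,c>0$, the soliton parameters and $\arg b$, and put

$$\mu=1-|b|/b_c .$$

Then $P=(1-\mu)P_c+\mu P_0$, where $P_0>0$ is the matrix at $b=0$ and $P_c\ge0$ is the singular matrix at $|b|=b_c$. Simultaneous diagonalization shows that $\mu P^{-1}$ tends to a matrix $P_*\geq0$ with range $\ker P_c$. The proof of Proposition 1 shows that $A$ does not vanish on this kernel. Hence

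$$AP_*A^\dagger\ne0,\qquad \mu E\to\operatorname{tr}(AP_*A^\dagger)>0\quad\text{as }\mu\to0.\tag{9}$$

**Lemma 2.** *Let $r=\dim\ker P_c$. Then $1\le r\le N$, and no nonzero vector of $\ker P_c$ has $r$ vanishing entries.*

*Proof.* The $k$-block of $P_c$ is positive definite, so $r\le N$. At the threshold $\det B<0$, and we choose coordinates in which $B=\operatorname{diag}(1,-1)$. Since $\alpha_j^\dagger B\alpha_j>0$, each $\alpha_j$ is a multiple of some $(1,w_j)^T$. Up to a diagonal congruence, $P_c$ is the Pick matrix with entries $(1-w_i^*w_j)/(\lambda_i^*+\lambda_j)$.

We use Pick's theorem [15, Ch. I, §2]: if this matrix is positive semidefinite and singular, then exactly one analytic function bounded by $1$ on the right half-plane takes the values $w_j$ at $\lambda_j$. That function is a Blaschke product whose degree equals the rank, here $n-r$.

Suppose a nonzero kernel vector were supported on $n-r$ indices. Applying the theorem to those indices would give the same function a degree below $n-r$, a contradiction. ∎

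## 3 Collision properties of nondegenerate solitons

Assume $P>0$ from now on, and define

$$Y(\lambda)=P^{-1}(\lambda+K^\dagger)^{-1}A^\dagger B,\qquad T(\lambda)=I-AY(\lambda).$$

The relations $A^\dagger B=(\lambda+K^\dagger)PY$ and $A^\dagger BA=K^\dagger P+PK$ give

$$T^\dagger BT=B-2\lambda_R\,Y^\dagger PY.\tag{10}$$

For an index set $L$, we write $T_L$, $\chi_L$ and $E_L$ for the quantities formed from those indices alone.

### 3.1 Asymptotic analysis

Fix a velocity $2v$ and let $J=\{j:\lambda_{jI}=v\}$. Keep $t-2vz$ bounded and let $z\to+\infty$ or $z\to-\infty$. The other indices split into a set $L$ on which $\eta_{jR}\to+\infty$ and a set $R$ on which $\eta_{jR}\to-\infty$. These are the solitons lying to the left and to the right.

Multiply the columns in $R$ by $e^{\eta_j}$. The columns then tend to $(0,\alpha_j)$ on $L$ and to $(1,0)$ on $R$. By (8) the rescaled $M$ has a bounded inverse, so we may substitute these limits in (3). With $F=L\cup R$, this gives $M_{FF}=P_{LL}\oplus G_{RR}$ and $\Psi_FM_{FF}^{-1}\phi_F^\dagger=0$. Put

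$$U=\begin{pmatrix}-M_{FF}^{-1}M_{FJ}\\ I\end{pmatrix},\qquad M'=U^\dagger MU .$$

Block inversion gives $M^{-1}=(M_{FF}^{-1}\oplus0)+UM'^{-1}U^\dagger$. The limiting field is therefore $(\Psi U)M'^{-1}(\phi U)^\dagger$.

Multiplying the first equation of (3) by $U^\dagger$ and $U$ shows that $M'$ is the matrix belonging to the columns of $(\phi U,\Psi U)$. By (5), these columns are $(\chi_R(\lambda_j)e^{-\eta_j},\,T_L(\lambda_j)\alpha_j)$. The asymptotic soliton is thus the solution (4) with indices $J$ and vectors

$$\alpha_j'=\chi_R(\lambda_j)^{-1}\,T_L(\lambda_j)\,\alpha_j.\tag{11}$$

For positive definite $B$, this is the known collision law of Manakov solitons [3, 16, 17].

The same calculation with $\phi=0$, using only the indices $L\cup J$, shows that the matrix $P$ of the vectors $T_L(\lambda_j)\alpha_j$ is a positive definite Schur complement. By (7) and block inversion, the asymptotic soliton has energy

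$$E_{L\cup J}-E_L.\tag{12}$$

### 3.2 Shape changing and energy sharing collisions

Let $N=2$ and $k_{1I}=l_{1I}>k_{2I}=l_{2I}$, as in Ref. [6]. Let $E_j$ be the energy of the one-soliton with wave numbers $k_j,l_j$.

**Theorem 2.** *(i) If $0<|b|<b_c$, the collision changes the intensity profile of each soliton in at least one mode. No translation or shift of the breathing phase undoes this change.*

*(ii) The energy of soliton 1 is multiplied by $\mathcal G=(E-E_2)/E_1$. If $|b|^2<ac$, then $\mathcal G\le|B|\,|B^{-1}|$. As $|b|\uparrow b_c$, the product $\mu\mathcal G$ tends to a finite positive limit.*

*Proof.* (i) Row $j$ of $\mathcal A$ contains the factor $e^{\eta_j}$. Hence (6) gives

$$S=\sum_jd_j\alpha_je^{\eta_j}(1+o(1))\quad\text{as }t\to-\infty,$$

with scalar error terms.

For soliton 1, the set $L$ is empty before the collision and consists of $k_2,l_2$ after it. The matrix $T_L$ is unchanged by rescaling the $\alpha_j$, so we may compute it with $A_L=I$. Writing $H=P_{LL}$, we get $T_L=H^{-1}(\lambda+K_L^\dagger)^{-1}H(\lambda-K_L)$. Thus

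$$(T_L)_{12}=\frac{H_{12}H_{22}\,(l_2^*-k_2^*)(\lambda-l_2)}{\det H\,(\lambda+k_2^*)(\lambda+l_2^*)},\qquad (T_L)_{21}=\frac{H_{21}H_{11}\,(k_2^*-l_2^*)(\lambda-k_2)}{\det H\,(\lambda+k_2^*)(\lambda+l_2^*)}.$$

Since $H_{12}=b^*/(k_2^*+l_2)\ne0$, both entries are nonzero at $k_1$ and at $l_1$.

Suppose $k_{1R}>l_{1R}$. The left tail of $|q_1|$ in soliton 1 is of exact order $e^{k_{1R}t}$ before the collision. By (11), it is of exact order $e^{l_{1R}t}$ afterwards. If $k_{1R}<l_{1R}$, the same argument applies to $q_2$. Soliton 2 is treated in the same way, with before and after exchanged.

(ii) The formula for $\mathcal G$ follows from (12). The bound for $B>0$ follows from the second identity in (7). By Lemma 2, every $2\times2$ principal block of $P_c$ is positive definite. So $E_1$ and $E_2$ have finite positive limits at $b_c$, and (9) completes the proof. ∎

## 4 Interaction between solitons and radiation

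Equation (1) is cubic and its potential $q^\dagger Bq$ is real, so the standard $L^2$ theory [18, 19] applies for every $B$. Each datum in $L^2$ gives a unique solution in $C(\mathbb R;L^2)\cap L^4_{\rm loc}(\mathbb R;L^\infty)$. The flow is continuous in the data, conserves $\|q\|$ and preserves Sobolev regularity.

Below, functions of $\lambda$ such as $Y$ and $T$ act as Fourier multipliers with $\lambda=\partial_t=i\omega$.

### 4.1 Stability for arbitrary FWM strength

Let $u\in L^2$ be small. Appendix B constructs solutions of (2a) of the form

$$(\phi_j,\psi_j)=e^{-\eta_j}(f_j,g_j)+(p_j,h_j).\tag{13}$$

Each summand solves (2a). The functions $f_j,h_j$ are bounded, with $f_j(+\infty)=1$ and $h_j(+\infty)=\alpha_j$. The functions $g_j,p_j$ lie in $L^2$ and vanish at infinity. Lemma 1 gives

$$M=P+\int_t^\infty\phi^\dagger\phi\,ds\ \ge P.\tag{14}$$

The transformation is therefore regular whatever the signature of $B$. We denote the resulting field (3) by $\mathcal D_z(u;K,A)$. The next two lemmas are proved in Appendices B and C.

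**Lemma 3.** *The map $\mathcal D_z(u;K,A)$ is smooth in all its arguments, with values in $L^2$. Uniformly in $z\in\mathbb R$ and locally uniformly in $(K,A)$,*

$$\mathcal D_z(u;K,A)=S_{K,A}(z)+\Lambda_zu+O(\|u\|^2),\qquad\|\Lambda_zu\|\le C\|u\|.\tag{15}$$

*Here $\Lambda_z$ is real linear, and the error is measured in $L^2\cap L^\infty$. If $u(z)$ is a small solution of Eq. (1), then $\mathcal D_z(u(z);K,A)$ is a solution, and uniformly in $z$*

$$\|Yu(z)\|=\|Yu(0)\|+O(\|u(0)\|^3).\tag{16}$$

Let $\Sigma$ be the set of all finite-energy profiles (4) with $n$ wave numbers and arbitrary vectors $\alpha_j$.

**Lemma 4.** *If $\|q-S_{K,A}(0)\|\le\epsilon$ and $\epsilon$ is small, then $q=\mathcal D_0(u;K',A')$ with*

$$\|u\|+|K'-K|+|A'-A|\le C\epsilon .$$

*If in addition $q\in\Sigma$, then $u=0$.*

**Theorem 3.** *Let $B$ be any Hermitian matrix and let $S_{K,A}$ have finite energy. There exist $\epsilon_0,C>0$ with the following property. If $q$ solves Eq. (1) and $\|q(0)-S_{K,A}(0)\|\le\epsilon\le\epsilon_0$, then there are constant parameters $K',A'$ such that*

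$$|K'-K|+|A'-A|+\sup_{z\in\mathbb R}\|q(z)-S_{K',A'}(z)\|\le C\epsilon .$$

*In particular, the nondegenerate $N$-soliton is stable for every $|b|<b_c$.*

*Proof.* By Lemma 4, $q(0)=\mathcal D_0(u_0;K',A')$. Let $u(z)$ be the solution with datum $u_0$. Lemma 3 and uniqueness give $q(z)=\mathcal D_z(u(z);K',A')$. Since $\|u(z)\|=\|u_0\|\le C\epsilon$, the result follows from (15). ∎

No condition on the velocities is needed, so breathing states and their collisions are included.

### 4.2 Asymptotic analysis of the radiation

To first order in $u$ we have $f_j=1$ and $h_j=\alpha_j$. To the same order, the matrix $g=(g_j)$ and the row $p=(p_j)$ are

$$g_j=(\partial_t-\lambda_j)^{-1}u,\qquad p^\dagger=-PYu.\tag{17}$$

By (14), the variation of $M$ is $ZD+D^\dagger Z^\dagger$, where the $j$th column of $Z$ is $(\lambda_j-\partial_t)^{-1}p^\dagger$. With $M$ as in (4), it follows that

$$\Lambda_zu=u+gDM^{-1}D^\dagger\mathbf 1+AM^{-1}\big[p^\dagger-(ZD+D^\dagger Z^\dagger)M^{-1}D^\dagger\mathbf 1\big].\tag{18}$$

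At a point $(z,t)$, let $L=\{j:\eta_{jR}\ge0\}$ and let $R$ be its complement. Put $\zeta_j=e^{-\eta_j}$ on $L$ and $\zeta_j=e^{\eta_j}$ on $R$. Up to errors $O(|\zeta|)$, the rescaling of Section 3.1 gives

$$M^{-1}=P_{LL}^{-1}\oplus0,\qquad DM^{-1}D^\dagger=0\oplus G_{RR}^{-1},\qquad M^{-1}D^\dagger=0 .$$

Inserting these in (18) and using (5), we obtain the pointwise estimate

$$\big|\Lambda_zu-\chi_R^{-1}T_Lu\big|\le C|\zeta|\,(|g|+|p|+|Z|).\tag{19}$$

So radiation obeys the same law (11) as the solitons.

Put $\Omega(v,w)=\operatorname{Im}\int v^\dagger Bw\,dt$. Let $\mathcal T_z$ be the real span of the derivatives of $S_{K,A}(z)$ with respect to its parameters. The next lemma is a form of the orthogonality of squared eigenfunctions, which goes back to Kaup [20] in the scalar case.

**Lemma 5.** *For all $z$, all $u,u'\in L^2$ and all $\tau\in\mathcal T_z$,*

$$\Omega(\Lambda_zu+\tau,\Lambda_zu')=\Omega(u,u').\tag{20}$$

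*If $\hat u\in C_c^\infty$ is supported in $\omega>\max_j\lambda_{jI}$, then $\|\Lambda_ze^{iz\partial_t^2}u\|\to\|Tu\|$ as $z\to+\infty$.*

*Proof.* By density we may assume that $\hat u,\hat u'\in C_c^\infty$ vanish near every $\lambda_{jI}$. On bounded intervals of $z$, the solution with datum $\epsilon u$ equals $\epsilon e^{iz\partial_t^2}u+O(\epsilon^3)$ in $H^1$. By Lemma 3, $v(z)=\Lambda_ze^{iz\partial_t^2}u$ therefore solves the linearized equation

$$iv_z+v_{tt}+2(S^\dagger BS)v+4\operatorname{Re}(S^\dagger Bv)S=0 .$$

So do $v'(z)=\Lambda_ze^{iz\partial_t^2}u'$ and each parameter derivative $\tau(z)$ of $S$. Direct differentiation shows that $\Omega$ is constant on pairs of solutions. We evaluate it as $z\to+\infty$.

Split $\hat u$ into pieces supported in the intervals cut out by the $\lambda_{jI}$. For each piece, choose a compact subinterval whose interior contains its support. By nonstationary phase, the free wave and its images under smooth multipliers decay in $L^2$ faster than any power of $z$ outside the region where $t/2z$ lies in this subinterval. Inside the region, $\zeta$ is exponentially small and $L=\{j:\lambda_{jI}<\omega\}$.

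Thus (19) gives $v(z)=\Theta e^{iz\partial_t^2}u$ up to a rapidly decaying error, where $\Theta(i\omega)=\chi_R^{-1}T_L$ with this choice of $L$. Since $|\chi_R(i\omega)|=1$, Eq. (10) gives $\Theta^\dagger B\Theta=B$. Hence $\Omega(v,v')=\Omega(u,u')$.

Next, $|\tau|\le C(1+|t|+|z|)|\zeta|$ by (B2) below, so $\Omega(\tau,v')=0$. The free flow is invertible and preserves $\Omega$, so (20) follows for each $z$. Finally, $\Theta=T$ for $\omega>\max_j\lambda_{jI}$. ∎

## 5 Strong FWM effect: the sharp stability law

We measure the response of a soliton $S$ to small perturbations by

$$\mathcal N=\limsup_{\epsilon\to0}\ \frac1\epsilon\ \sup_{\|q(0)-S(0)\|\le\epsilon}\ \sup_{z\in\mathbb R}\ \operatorname{dist}_{L^2}\big(q(z),\Sigma\big).$$

Changes of the soliton parameters do not contribute to this distance. So $\mathcal N$ measures the amplification of the radiation alone.

**Theorem 4.** *Let $S$ be a nondegenerate $N$-soliton, with all parameters except $|b|$ fixed. There is a constant $C$ such that, for all $|b|<b_c$ sufficiently close to $b_c$,*

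$$\frac{C^{-1}}{b_c-|b|}\le\mathcal N\le\frac{C}{b_c-|b|}.$$

*The upper bound remains true if the distance to $\Sigma$ is replaced by the distance to the single solution $S_{K',A'}(z)$ of Theorem 3.*

In this section $C$ is independent of $\mu$, while the $O(\cdot)$ terms in $\epsilon$ may depend on $\mu$. We take $\mu\le\frac12$ so small that $|B^{-1}|\le C$.

Adding and removing the solitons can each amplify a perturbation by a factor of order $\mu^{-1}$. Estimating the two steps separately would only give $\mu^{-2}$. We avoid this loss by working with the almost conserved norm $\|u\|+\|Yu\|$.

### 5.1 Upper bound

**Lemma 6.** *For every invertible diagonal matrix $D$, the matrix $M=P+D^\dagger GD$ satisfies*

$$|DM^{-1}D^\dagger|+|PM^{-1}|+|M^{-1}D^\dagger|\,|PM^{-1}D^\dagger|\le C .$$

*Proof.* Since $M\ge D^\dagger GD$, we have $DM^{-1}D^\dagger\le G^{-1}$. It follows that $|M^{-1}D^\dagger|\le C|M^{-1}|^{1/2}$.

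Let $J$ index the $r$ largest of the numbers $|D_{jj}|$, and let $s$ be the smallest of these $r$ numbers. Put $\delta^2=\mu+\min(1,s^2)$. By Lemma 2, the form $x^\dagger P_cx+|x_J|^2$ is positive definite. There are only finitely many sets $J$, so

$$x^\dagger Mx\ge C^{-1}\big(x^\dagger P_cx+\mu|x|^2+s^2|x_J|^2\big)\ge C^{-1}\delta^2|x|^2 .$$

Hence $|M^{-1}|\le C\delta^{-2}$ and $|M^{-1}D^\dagger|\le C\delta^{-1}$. This settles the case $s\ge1$.

Now let $s<1$. By Lemma 2 there is a projection $\Pi_1$ onto $\ker P_c$ along $\{x:x_J=0\}$. Put $\Pi_2=I-\Pi_1$. Then $P\Pi_1=\mu P_0\Pi_1$ and $|D\Pi_2|\le Cs$. Using $PM^{-1}=I-D^\dagger GDM^{-1}$, we get

$$PM^{-1}=\mu\,\Pi_1^\dagger P_0M^{-1}+\Pi_2^\dagger-(D\Pi_2)^\dagger GDM^{-1}.$$

Therefore

$$|PM^{-1}|\le C(\mu\delta^{-2}+1+s\delta^{-1})\le C,\qquad |PM^{-1}D^\dagger|\le C(\mu\delta^{-1}+s)\le C\delta .$$

These bounds prove the lemma. ∎

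In (18), write $p^\dagger=-P(Yu)$ and $Z=P(P^{-1}Z)$. We have $\|g\|\le C\|u\|$ and $\|P^{-1}Z\|\le C\|Yu\|$. Lemma 6 now gives

$$\|\Lambda_zu\|\le C\big(\|u\|+\|Yu\|\big)\quad\text{for all }z.\tag{21}$$

For fixed $\mu$, the bound (8) shows that the matrices in Lemma 6 are continuous in $(K,A)$ uniformly in $D$. So (21) also holds, with $C$ doubled, for all $(K',A')$ in a neighbourhood of $(K,A)$ that depends on $\mu$.

Let $\|q(0)-S(0)\|\le\epsilon$, and write $q(0)=\mathcal D_0(u_0;K',A')$ as in Lemma 4. By smoothness,

$$q(0)-S(0)=\Lambda_0u_0+\tau+O(\epsilon^2)$$

for some $\tau\in\mathcal T_0$. Thus $\|\Lambda_0u_0+\tau\|\le2\epsilon$ for small $\epsilon$. Equations (20) and (21) then give

$$|\Omega(u_0,u')|\le C\epsilon\,(\|u'\|+\|Yu'\|)\quad\text{for all }u'\in L^2.\tag{22}$$

For imaginary $\lambda$ we have $|Y|\le C/\mu$. Moreover, the identity $A^\dagger BA=(\lambda+K^\dagger)P+P(K-\lambda)$ produces a cancellation:

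$$YB^{-1}Y^\dagger=(K-\lambda)^{-1}P^{-1}+P^{-1}(\lambda+K^\dagger)^{-1}.$$

So $|YB^{-1}Y^\dagger|\le C/\mu$ as well.

Choose $u'=iB^{-1}u_0$ in (22). This gives $\|u_0\|^2\le C\epsilon\mu^{-1}\|u_0\|$. Next choose $u'=iB^{-1}Y^\dagger Yu_0$. This gives $\|Yu_0\|^2\le C\epsilon\mu^{-1}\|Yu_0\|$. Hence

$$\|u_0\|+\|Yu_0\|\le C\epsilon/\mu .$$

The multiplier $Y'$ of the parameters $(K',A')$ differs from $Y$ by $O(\epsilon)$. Applying (15), (21) and (16) with these parameters, we obtain uniformly in $z$

$$\|q(z)-S_{K',A'}(z)\|\le C\big(\|u(z)\|+\|Y'u(z)\|\big)+O(\epsilon^2)\le\frac{C\epsilon}{\mu}+O(\epsilon^2).$$

This proves both upper bounds in Theorem 4.

### 5.2 Lower bound

We send a weak, fast wave packet through all the solitons. As $\mu\to0$,

$$\mu T(\lambda)\to-AP_*(\lambda+K^\dagger)^{-1}A^\dagger B_c$$

uniformly on the imaginary axis, where $B_c$ is the coupling matrix at the threshold. The limit is a nonzero rational function. Indeed, its leading coefficient at infinity is $-AP_*A^\dagger B_c$, which is nonzero by (9).

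We can therefore choose $u$, with $\hat u\in C_c^\infty$ supported in $\omega>\max_j\lambda_{jI}$, such that

$$\|u\|=1,\qquad \|Tu\|\ge C^{-1}\mu^{-1}.$$

Translate $u$ far to the left. By (19), $\Lambda_0u$ is then close to $\chi^{-1}u$, so we may assume $\|\Lambda_0u\|\le2$.

Let $q$ be the solution with datum $\mathcal D_0(\epsilon u;K,A)$. For small $\epsilon$ we have $\|q(0)-S(0)\|\le3\epsilon$. At any fixed $z$,

$$q(z)=S(z)+\epsilon v(z)+O(\epsilon^2),\qquad v(z)=\Lambda_ze^{iz\partial_t^2}u .$$

Lemma 4 applies to $S(z)$, which is the initial profile with parameters $(K,Ae^{iK^2z})$. It shows that every element of $\Sigma$ within $O(\epsilon)$ of $S(z)$ lies within $O(\epsilon^2)$ of $S(z)+\mathcal T_z$. Hence, for each $z$,

$$3\mathcal N\ge\inf_{\tau\in\mathcal T_z}\|v(z)+\tau\|.$$

By (10), $T$ is invertible on the imaginary axis. Put $u'=iT^{-1}B^{-1}Tu$ and $v'(z)=\Lambda_ze^{iz\partial_t^2}u'$. For every $\tau\in\mathcal T_z$, Eqs. (10) and (20) give

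$$\|Tu\|^2=\Omega(Tu,Tu')=\Omega(u,u')=\Omega\big(v(z)+\tau,v'(z)\big)\le|B|\,\|v(z)+\tau\|\,\|v'(z)\|.$$

By Lemma 5, $\|v'(z)\|\to\|B^{-1}Tu\|$ as $z\to+\infty$. Consequently

$$3\mathcal N\ge\frac{\|Tu\|}{|B|\,|B^{-1}|}\ge\frac{1}{C\mu}.$$

This completes the proof of Theorem 4. ∎

## 6 Conclusion

The nondegenerate $N$-solitons of the GCNLS system exist up to the FWM strength $b_c=\sqrt{ac}/\cos\theta_1$, and they are stable in $L^2$ on this entire range. This includes the interval $\sqrt{ac}\le|b|<b_c$, where no reduction to the Manakov system is available. The stability theorem also covers the finite-energy degenerate and partially nondegenerate solitons, and the bright multi-solitons (4) of the mixed system.

Any nonzero FWM forces a change of shape in a collision of two nondegenerate solitons. Near $b_c$, the collision gain and the worst-case amplification of small noise both grow like $(b_c-|b|)^{-1}$. An amplifier based on these collisions can therefore have arbitrarily large gain, and its sensitivity to noise grows at the same rate.

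We have not treated coinciding wave numbers that produce multiple poles. The rate at which the admissible perturbation size $\epsilon_0$ may shrink near $b_c$ also remains open.

## Appendix A: Proof of Lemma 1

By (2a),

$$(\phi^\dagger\phi+\Psi^\dagger B\Psi)_t=-K^\dagger\phi^\dagger\phi-\phi^\dagger\phi K,$$

so $M_t=-\phi^\dagger\phi$. Put $\tilde\phi=\phi M^{-1}$, $\tilde\Psi=\Psi M^{-1}$ and $\sigma=\phi M^{-1}\phi^\dagger=-(\log|\det M|)_t$.

(i) The first identity follows by differentiating $\Psi M^{-1}\Psi^\dagger$. Multiplying the first equation of (3) by $M^{-1}$ and taking the trace shows that $\sigma+\operatorname{tr}(B\Psi M^{-1}\Psi^\dagger)$ is constant. Hence $q^\dagger Bq=\rho-\sigma_t$.

(ii) We have $\tilde\Psi_t=u\tilde\phi+\tilde\Psi\phi^\dagger\tilde\phi=q\tilde\phi$. Eliminating $\phi^\dagger\phi$ by (3) gives

$$\tilde\phi_t=-\phi KM^{-1}-u^\dagger B\tilde\Psi+\tilde\phi\,(K^\dagger M+MK-\Psi^\dagger B\Psi)M^{-1}=\tilde\phi K^\dagger-q^\dagger B\tilde\Psi .$$

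Multiplying the first equation of (3) by $M^{-1}$ on both sides identifies the new matrix as $-M^{-1}$. The new field is $q-\tilde\Psi M\tilde\phi^\dagger=u$.

(iii) As for $M$, we find $w_t=-\phi^\dagger\varphi$. Then (ii) gives $(\psi-\tilde\Psi w)_t=q(\varphi-\tilde\phi w)$. Substituting $\phi^\dagger\varphi=(\lambda+K^\dagger)w-\Psi^\dagger B\psi$ gives

$$(\varphi-\tilde\phi w)_t=-\lambda(\varphi-\tilde\phi w)-q^\dagger B(\psi-\tilde\Psi w).$$

(iv) Equation (2a) implies

$$u^\dagger B\psi_j=-\phi_{j,t}-\lambda_j\phi_j,\qquad u_t^\dagger B\psi_j=-\phi_{j,tt}-\lambda_j\phi_{j,t}-\rho\phi_j .$$

Differentiating (3) in $z$, and using these relations with (2b), we get $M_z=i(\phi^\dagger\phi_t-\phi_t^\dagger\phi)$. Thus

$$iM_z+M_{tt}=-2\phi^\dagger\phi_t,\qquad i\Psi_z+\Psi_{tt}=2u\phi_t .$$

Let $\mathcal L=i\partial_z+\partial_t^2+2\rho$ and $y=M^{-1}\phi^\dagger$. We have $\mathcal Lu=0$ and $\mathcal L(My)=\mathcal L\phi^\dagger=0$. Expanding the latter gives $\mathcal Ly=2\sigma_ty$. Therefore

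$$\mathcal Lq=\mathcal L(\Psi y)=2\sigma_t\Psi y+2\sigma_tu=2\sigma_tq .$$

By (i), this is Eq. (1). ∎

## Appendix B: Proof of Lemma 3

**Jost solutions.** For $u\in L^2$ and $\lambda_R>0$, consider

$$\begin{aligned}f&=1+\int_t^\infty u^\dagger Bg\,ds,& g&=(\partial_t-\lambda)^{-1}(uf),\\ X_1&=I+\int_{-\infty}^tuX_0\,ds,& X_0&=-(\partial_t+\lambda)^{-1}(u^\dagger BX_1).\end{aligned}\tag{B1}$$

Here $X_0$ is a row and $X_1$ is an $m\times m$ matrix. Then $e^{-\lambda t}(f,g)$ and the columns of $X=(X_0,X_1)$ solve (2a).

Eliminating $g$ and $X_0$ gives Volterra equations. Their kernels are bounded by the integrable function $|B|\,|u|\,(e^{-\lambda_R|\cdot|}*|u|)$. They therefore have unique bounded solutions for every $u\in L^2$, and these are smooth in $(u,\lambda)$ and holomorphic in $\lambda$. The functions $f,X_1$ are continuous and have limits at $\pm\infty$, while $g,X_0\in L^2\cap C_0$.

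For small $u$, the differences $f-1$ and $X_1-I$ are $O(\|u\|^2)$. The functions $g,X_0$ equal their linear parts up to $O(\|u\|^3)$. In (13) we take, at $\lambda=\lambda_j$,

$$(f_j,g_j)=(f,g),\qquad (p_j,h_j)=X\,X_1(+\infty)^{-1}\alpha_j .$$

Their linear parts are given by (17).

**Uniform expansion.** With $L,R,\zeta$ as in Section 4.2, multiply the columns in $R$ by $e^{\eta_j}$. The columns become $\zeta_j(f_j,g_j)+(p_j,h_j)$ on $L$ and $(f_j,g_j)+\zeta_j(p_j,h_j)$ on $R$. Hence, pointwise,

$$\mathcal D_z(u;K,A)-u=\mathcal R_L(K,f,h;\zeta,g,p),\tag{B2}$$

where $\mathcal R_L$ is one of finitely many rational functions of its arguments and their conjugates.

By (8), $\mathcal R_L$ is smooth near the compact set where $f_j=1$, $h=A$, $g=p=0$ and $|\zeta_j|\le1$. It vanishes whenever $(\zeta,g,p)=0$. Indeed, $M$ is then block diagonal, $\Psi$ is supported on $L$, and $\phi$ is supported on $R$.

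Expand $\mathcal R_L$ to first order in $(g,p)$ at $f_j=1$, $h=A$. The remainder is at most

$$C\Big(\max_j|f_j-1|+|h-A|\Big)(|\zeta|+|g|+|p|)+C(|g|+|p|)^2 .$$

Since $|\zeta_j|=e^{-|\eta_{jR}|}$, the norm $\|\zeta\|$ is finite and independent of $z$. This proves (15).

For bounded $z$ we may instead let $L$ contain all indices on $t\ge0$ and none on $t<0$. Then $\zeta$ is a smooth function of $(z,K)$ with values in $L^2\cap L^\infty$, and (B2) gives the asserted smoothness.

**Evolution.** First let $u(0)$ belong to every $H^s$. On solutions of (2a), Eq. (2b) reads $(\phi,\psi)_z=V(\phi,\psi)$, where

$$V=i\begin{pmatrix}-\lambda^2-\rho&(u_t^\dagger-\lambda u^\dagger)B\\ u_t+\lambda u&uu^\dagger B\end{pmatrix}.$$

Equation (1) is the compatibility condition, so $\partial_z-V$ maps solutions of (2a) to solutions of (2a).

The solution $(\partial_z-V)X$ is bounded and tends to zero at $-\infty$. It thus satisfies the homogeneous form of (B1), and so it vanishes. Likewise, $e^{\eta_j}(\partial_z-V)[e^{-\eta_j}(f_j,g_j)]$ is bounded and tends to zero at $+\infty$, so it vanishes too. Letting $t\to+\infty$ in $X_z=VX$ shows that $X_1(+\infty)$ is independent of $z$.

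The columns (13) therefore satisfy (2b). By Lemma 1(iv), $\mathcal D_z(u(z);K,A)$ solves Eq. (1). It is continuous in $L^2$ and bounded on bounded intervals of $z$, so it belongs to the uniqueness class.

Finally, apply $M_t=-\phi^\dagger\phi$ to the columns $(p_j,h_j)$ alone:

$$(\lambda_i^*+\lambda_j)\int p_i^*p_j\,dt=h_i^\dagger Bh_j\big|_{t=-\infty}-\alpha_i^\dagger B\alpha_j .$$

The right side is conserved, because $h_j(-\infty)=X_1(+\infty)^{-1}\alpha_j$. So $\|P^{-1}p^\dagger\|$ is conserved. Since $P^{-1}p^\dagger=-Yu+O(\|u\|^3)$, this gives (16). Both conclusions extend to $u(0)\in L^2$ by density and continuity. ∎

## Appendix C: Proof of Lemma 4

**Locating the wave numbers.** Equation (2a) is invariant under $(t,u,\lambda)\to(-t,-u,-\lambda)$. For $\lambda_R<0$ and the potential $q$, Appendix B therefore provides solutions

$$\tilde F=e^{-\lambda t}(\tilde f,\tilde g),\qquad \tilde X=(\tilde X_0,\tilde X_1),$$

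with $\tilde f(-\infty)=1$ and $\tilde X_1(+\infty)=I$. They depend smoothly on $(q,\lambda)$ in the same spaces. The Wronskian $W(\lambda)=e^{\lambda t}\det(\tilde F,\tilde X)$ is independent of $t$ and equals $\tilde f(+\infty)$.

Let first $q=S(0)$, and apply Lemma 1(iii) to $(e^{-\lambda t},0)$. After multiplication by $e^{\lambda t}$, the result is bounded. By (5), it tends to $(\chi(\lambda),0)$ at $-\infty$ and to $(1,0)$ at $+\infty$. Hence $W=1/\chi$, which has simple zeros at the points $-\lambda_j^*$.

Similarly, $DM^{-1}D^\dagger\to G^{-1}$ at $-\infty$. The $j$th column of $(\phi M^{-1},AM^{-1})$ is therefore $d_j^*\tilde F(-\lambda_j^*)$.

Now let $\|q-S(0)\|\le\epsilon$. The implicit function theorem gives zeros $-\lambda_j'^*$ of $W$ with $\lambda_j'=\lambda_j+O(\epsilon)$. At these zeros, $d_j^*\tilde F=\tilde X\beta_j$ for some $\beta_j\in\mathbb C^m$. Since $\tilde X$ has rank $m$ at $t=0$, the vectors $\beta_j$ also change by $O(\epsilon)$.

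**Removing the solitons.** Apply (3) to $q$ with these $n$ columns, and call the result $u$. We estimate it on each half-line.

On $t\le0$, use the rescaled columns $d_j^*(\tilde f,\tilde g)$. On $t\ge0$, use $(\tilde X_0\beta_j,\tilde X_1\beta_j)$. For $q=S(0)$, Lemma 1(ii) shows that the corresponding matrices are $-DM^{-1}D^\dagger$ and $-M^{-1}$. Each has a bounded inverse on its half-line.

The columns change by $O(\epsilon)$ in $L^\infty$. So the inverses remain bounded and change by $O(\epsilon)$. On each half-line, $u-q$ contains one factor, $\tilde g$ or $\tilde X_0$, that lies in $L^2$ and changes by $O(\epsilon)$ in $L^2$. Since $u=0$ for $q=S(0)$, we conclude that $\|u\|\le C\epsilon$.

**Restoring the solitons.** By Lemma 1(ii), there are columns that solve (2a) for $u$ at the points $\lambda_j'$ and transform $u$ into $q$. At $t=0$ they equal $-(1,\alpha_j)+O(\epsilon)$.

For the small potential $u$, the solutions $e^{-\lambda t}(f,g)$ and $X\,X_1(+\infty)^{-1}$ form a fundamental matrix. It equals $I+O(\epsilon)$ at $t=0$. Each column is therefore a nonzero multiple of one of the form (13), with $\alpha_j'=\alpha_j+O(\epsilon)$. Thus $q=\mathcal D_0(u;K',A')$.

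Finally, suppose $q\in\Sigma$. The first step then applies to $q$ itself. Its Wronskian has exactly $n$ zeros, so the $\lambda_j'$ are its wave numbers, and the columns used above are multiples of those in Lemma 1(ii). Hence $u=0$. ∎
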